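\documentclass[oneside,a4paper]{amsart}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemdef}[thm]{Lemma and Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}{Fact}
\title{Isothermic nets with spherical parameter lines in terms of elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\begin{minipage}{13cm}\small
\textbf{Abstract.} We give closed formulas for discrete isothermic nets with a family of planar or spherical parameter lines, allowing arbitrary factorizing cross-ratios. Outside explicitly stated exceptional cases, such a net either has its spheres in a pencil or is a lifted-folding of a discrete holomorphic map built from Weierstrass functions. As an application, tori with cross-ratio $-1$ whose parameter lines are $N$-gons in planes not belonging to one pencil are shown to exist exactly for $N\geq5$. They yield compact discrete Bonnet pairs.
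\end{minipage}
\end{center}

\section{Introduction}
\noindent We study nets $f:\Z^2\supset I\times J\to\R^3\cup\{\infty\}$ with circular faces such that
\begin{itemize}
\item[(A)] each parameter line $m\mapsto f_{m,n}$ lies on a sphere or plane $S_n$, and
\item[(B)] the cross-ratio of the face $(m,n)$ is $a_m/b_n$, for real edge labels $a_m$ and $b_n$.
\end{itemize}
Property (B) defines discrete isothermic nets \cite{BP,BS}. Circular nets with property (A) are studied in \cite{BF}.

Hoffmann and Szewieczek \cite{HS} treat the case of constant $a_m$. Their main theorem obtains these nets from special discrete holomorphic maps by a deformation called lifted-folding. In general the holomorphic maps are described by a recursive circle construction. Closed formulas are quoted for Euclidean elastic initial curves, and the configuration of the spheres is determined when the initial curve is constrained elastic in the sense of \cite{HSS}.

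Isothermic tori that are Darboux transforms of homogeneous tori are constructed in \cite{CLO}; see also \cite{LPR}. A reflection principle for tori with spherical lines is given in \cite{HS}, where the cross-ratio may vary from stripe to stripe. A $5\times7$ torus with cross-ratio $-1$ and planar lines that produces a compact discrete Bonnet pair was found numerically in \cite{BHS1}. We know of no earlier existence proof for such pairs.

\bigskip\noindent Our main result, Theorem~\ref{thm_main}, removes the assumption that $a_m$ is constant and solves the recursion. In the generic case the holomorphic map is
\begin{equation}\label{equ_main}
g_{m,n}=\prod_{i=0}^{m-1}h(\alpha_i)\prod_{j=0}^{n-1}h(\beta_j)\cdot
\begin{cases}h(z_{m,n}-\delta)\,h(\delta),&m+n\text{ even},\\ h(z_{m,n}),&m+n\text{ odd},\end{cases}
\end{equation}
where
\[
z_{m,n}=z-\sum_{i=0}^{m-1}\alpha_i-\sum_{j=0}^{n-1}\beta_j,\qquad h(u)=\frac{\sigma(\omega+u)}{\sigma(\omega-u)}\,e^{-2\zeta(\omega)u}.
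\]
On the underlying elliptic curve, $\alpha_i$ and $\delta$ are real points and $\beta_j$ are imaginary points. Conversely, these maps admit lifted-foldings.

\bigskip\noindent\textbf{Relation to the smooth theory and to integrable systems.} The function $h$ is, up to normalization, the holomorphic map behind Darboux's isothermic surfaces with planar curvature lines \cite{Darboux}. The tori among these surfaces were classified in \cite{BHS2}, and smooth spherical curvature lines are treated in \cite{CPS}.

We use the polynomial conserved quantities of Burstall, Hertrich-Jeromin, Rossman and Santos \cite{BHRS}, but along single parameter lines; for smooth curves compare \cite{CLO2}. The eigenline argument of Section~\ref{sect_explicit} is the usual method of finite-gap integration, which was applied to the cross-ratio equation in \cite{HMNP}. Elliptic solutions of such lattice equations are known as well \cite{NA}. What is new here is that they account for property (A), under the reality conditions above and with no periodicity assumption.

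\bigskip\noindent The paper is organized as follows.

In \textbf{Section~\ref{sect_lines}} we extend lifted-folding to arbitrary labels. Let $W\subset\R^{4,1}$ be the span of the spheres $S_n$. We prove that $\dim W\leq3$ if the labels $a_m$ are constant or take at least six values (Theorem~\ref{thm_span}), and we settle the case $\dim W=2$.

\textbf{Section~\ref{sect_explicit}} treats $\dim W=3$. Such a net has a spectral polynomial $\Delta$ of degree at most four. We prove \eqref{equ_main}, with two additive variants, unless $0$ or one of the $a_m$ is a multiple root of $\Delta$. For constant $a_m$ this exception requires every second vertex of each line to lie on one circle. For the exceptional nets, and for those with $\dim W>3$, we give only a recursive description (Construction~1).

\textbf{Section~\ref{sect_special}} contains the closing conditions for the lines, the tori with cross-ratio $-1$ (Theorem~\ref{thm_tori}) and the compact discrete Bonnet pairs (Theorem~\ref{thm_bonnet}).

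\bigskip\noindent\textbf{Technical framework.} The sets $I$ and $J$ are finite or infinite intervals containing $0$, and $|J|\geq2$. A \emph{line} of a net is a parameter line $n=\text{const}$. Faces have four distinct vertices unless stated otherwise.

Points are null lines in $\R^{4,1}$. A sphere or plane is given by a spacelike unit vector $S$ and consists of the points in $S^\perp$. We write $|X|^2=\inner{X,X}$ and $(X\wedge Y)Z=\inner{Y,Z}X-\inner{X,Z}Y$, and $R_X$ is the reflection along a non-null vector $X$. By \cite{BS}, a net is circular and satisfies (B) if and only if it has a \emph{Moutard lift} $F$ to the light cone:
\begin{gather*}
\inner{F_{m,n},F_{m+1,n}}=-a_m,\qquad \inner{F_{m,n},F_{m,n+1}}=-b_n,\\
F_{m+1,n+1}-F_{m,n}=\nu_{m,n}\,(F_{m+1,n}-F_{m,n+1}),\qquad \nu_{m,n}\neq0.
\end{gather*}
The classical facts that we need are stated in the Appendix.

\section{Spherical parameter lines and conserved quantities}\label{sect_lines}
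\noindent We first translate property (A) into a linear condition on a single line and show that this condition passes to the neighbouring lines.

\subsection{Conserved quantities of discrete curves}
A \emph{labelled curve} is a sequence of null vectors $F_m$ with $a_m:=-\inner{F_m,F_{m+1}}\neq0$. To an edge $(ij)$ with label $\ell=-\inner{F_i,F_j}\neq0$ we attach
\begin{equation}\label{equ_gamma}
\eta_{ij}=F_i\wedge F_j,\qquad
\Gamma_{ij}(\lambda)X=X-\frac{\inner{X,F_j}}{\lambda-\ell}F_i+\frac{\inner{X,F_i}}{\lambda}F_j .
\end{equation}
Both depend only on the two points and on $\ell$. For $\lambda\neq0,\ell$ the map $\Gamma_{ij}(\lambda)$ is orthogonal: it multiplies $F_i$ by $\lambda/(\lambda-\ell)$, divides $F_j$ by this number and fixes $\{F_i,F_j\}^\perp$. The sum of $\eta$ around a face is the wedge product of the diagonals, so $\eta$ is closed on a Moutard lift.

\begin{defi}
A \emph{conserved quantity} of $F$ is a sequence $P^M_m(\lambda)=Z_m-\lambda M$ with
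\[
Z_m\perp F_m,\qquad Z_{m+1}-Z_m=\eta_{m,m+1}M=x_{m+1}F_m-x_mF_{m+1},\qquad x_m:=\inner{F_m,M}.
\]
The vectors $M$ that occur are called \emph{admissible}. They form a linear space.
\end{defi}

\begin{lem}\label{lem_cq}
Let $P=P^M$ be a conserved quantity.
\begin{itemize}
\item[(i)] $P_m(0)\perp F_m$, $\ P_m(a_m)\perp F_{m+1}$ and $P_{m+1}(a_m)\perp F_m$.
\item[(ii)] $P_{m+1}(\lambda)=\Gamma_{m,m+1}(\lambda)P_m(\lambda)$. Inner products of conserved quantities do not depend on $m$.
\item[(iii)] If $F$ spans $S^\perp$, then $S$ is admissible and $M$ determines $P$ up to a constant multiple of $S$. An admissible $M\perp S$ has a unique conserved quantity with values in $S^\perp$.
\end{itemize}
\end{lem}
\begin{proof}
Pairing the difference equation with $F_{m+1}$ and $F_m$ gives (i). Hence $\inner{P_m,F_{m+1}}=(a_m-\lambda)x_{m+1}$ and $\inner{P_m,F_m}=-\lambda x_m$, and (ii) follows from \eqref{equ_gamma}. In (iii) we have $\eta S=0$, two choices of $Z$ differ by a constant vector orthogonal to all $F_m$, and $\inner{Z_m,S}$ is constant.
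\end{proof}
\noindent For $M\perp S$ as in (iii), the symbol $P^M$ will denote the quantity with values in $S^\perp$.

\begin{lemdef}\label{lem_stripe}
Let $x_m\neq0$ for all $m$, and let $G_m$ be null vectors. We call $(F,G)$ a \emph{stripe with axis $M$ and label $b$} if $x_mG_m+(b-\lambda)M$ is a conserved quantity of $F$. This is equivalent to
\begin{equation}\label{equ_stripe}
\inner{F_m,G_m}=-b,\qquad x_{m+1}(G_{m+1}-F_m)=-x_m(F_{m+1}-G_m).
\end{equation}
The curve $G$ then has the labels $a_m$. If $b\neq0,a_m$, the $m$-th face has four distinct vertices and cross-ratio $a_m/b$.
\end{lemdef}
\begin{proof}
The difference equation reads $x_{m+1}G_{m+1}-x_mG_m=x_{m+1}F_m-x_mF_{m+1}$. Rearranging gives \eqref{equ_stripe}, and taking squares gives $\inner{G_m,G_{m+1}}=-a_m$. By Lemma~\ref{lem_cq}(i), the products $\inner{G_m,F_{m+1}}$ and $\inner{G_{m+1},F_m}$ are non-zero multiples of $a_m-b$.
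\end{proof}

\noindent As usual, $G$ is a \emph{Darboux transform} of $F$ if the two curves form the Moutard lift of a net with two lines.

\begin{prop}\label{prop_transform}
Let $F$ span $S^\perp$. The Darboux transforms of $F$ with label $b$ that lie on some sphere, but not on $S$, are exactly the curves
\begin{equation}\label{equ_transform}
x_mG_m=P^M_m(b)+S,\qquad\text{where $M\perp S$ is admissible and }|P^M(b)|^2=-1.
\end{equation}
The sphere of $G$ is proportional to $M-\inner{P^M(b),M}S$. Any run of consecutive vertices spans the same dimension in $G$ as in $F$.
\end{prop}
\begin{proof}
Suppose that $G$ lies on $S'$, and let $M\neq0$ be the projection of $S'$ to $S^\perp$. Pairing the Moutard equation with $S'$ gives $x_m=-\nu_mx_{m+1}$. Since $F$ spans $S^\perp$, no $x_m$ vanishes, and \eqref{equ_stripe} holds. Thus $x_mG_m=P^M_m(b)+CS$ with a constant $C\neq0$, and we divide $M$ by $C$.

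Conversely, the timelike vector $P^M_m(b)$ is orthogonal to no null vector. Its products with $F_m$ and $F_{m+1}$ are $-bx_m$ and $(a_m-b)x_{m+1}$. So $x_m\neq0$ and $b\neq0,a_m$, and Lemma~\ref{lem_stripe} applies. The number $\inner{P^M(b),M}=-\frac12\partial_\lambda|P^M|^2(b)$ is independent of $m$, which gives the sphere.

Finally, the lifts $x_mG_m$ and $F_m/x_m$ lie in affine hyperplanes that miss the origin, and their edges are non-zero multiples of each other. This proves the last claim.
\end{proof}

\begin{prop}\label{prop_propagate}
Let $(F,G)$ be a stripe with label $b$, and let $T$ be a vector with $\inner{x_mG_m,T}=1$ for all $m$. If $P^Q$ is a conserved quantity of $F$, then $\chi:=\inner{P^Q_m(b),x_mG_m}$ is constant and
\[
\hat P^Q_m:=P^Q_m+(F_m\wedge G_m)Q-\chi T
\]
is a conserved quantity of $G$.
\end{prop}
\begin{proof}
Lemma~\ref{lem_cq}(ii) shows that $\chi$ is constant. The difference equation holds because $\eta$ is closed. Moreover,
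\[
\inner{\hat P^Q_m(0),G_m}=\inner{P^Q_m(b),G_m}-\chi\inner{T,G_m}=\chi/x_m-\chi/x_m=0.\qedhere
\]
\end{proof}

\subsection{The span of the spheres}
\textit{Regularity assumption.} A net with properties (A) and (B) is \emph{regular} if neighbouring spheres are distinct, any three consecutive vertices of a line are distinct, and the interior vertices of a line are not concircular.

By Propositions~\ref{prop_transform} and~\ref{prop_propagate}, with $T=S_n$, all lines of a regular net have the same space $V$ of admissible vectors. In particular $W\subset V$.

\begin{lem}\label{lem_gram}
Consider a line of a regular net, with sphere $S$, and a subspace $U\subset V\cap S^\perp$ containing the axis of an adjacent stripe. Let $\Delta_U(\lambda)$ be the Gram determinant of the vectors $P^M_m(\lambda)$, where $M$ runs through a basis of $U$. This polynomial has degree at most $2\dim U$ and takes negative values. At $0$ and at each $a_m$ it is non-negative, and it vanishes there if $\dim U\geq3$.
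\end{lem}
\begin{proof}
The map $M\mapsto P^M_m(\lambda)$ is injective for all but finitely many $\lambda$. For $\lambda$ near the label of the stripe, its image contains a timelike vector by \eqref{equ_transform}. So $\Delta_U$ takes negative values. For $\lambda=0$ or $a_m$ the image lies in $\{S,F_m\}^\perp$ or $\{S,F_{m+1}\}^\perp$, where the inner product is positive semidefinite of rank two.
\end{proof}

\begin{thm}\label{thm_span}
If the labels $a_m$ of a regular net are constant or take at least six values, then $\dim W\leq\dim V\leq3$. After a M\"obius transformation the $S_n$ are therefore planes through a point, planes parallel to a straight line, or spheres orthogonal to a straight line.
\end{thm}
\begin{proof}
If $\dim V\geq4$, we apply Lemma~\ref{lem_gram} with $\dim U=3$. A non-zero polynomial of degree at most six then vanishes at $0$ and at all $a_m$, so the labels take at most five values.

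Now let $a_m=a$ be constant and let $m$ be an interior vertex. By Lemma~\ref{lem_cq}(i), $M\mapsto P^M_m(a)$ maps $V\cap S^\perp$ into the spacelike plane $\{S,F_{m-1},F_{m+1}\}^\perp$. We show that this map is injective. If $P^M_m(a)=0$, then $x_m=0$ and $P^M_{m\pm1}(a)=x_{m\pm1}F_m$. If $m\pm1$ is interior, this vector is orthogonal to $F_{m\pm2}$ and hence zero. By induction $M$ is orthogonal to all interior vertices, so $M=0$.

The three configurations correspond to a positive definite, degenerate or Lorentzian 3-space containing $W$.
\end{proof}

\begin{rem}
Some condition on the labels is needed. Take a generic cube whose six faces satisfy the Moutard equation \cite{BS}. It spans a 4-space $S^\perp$. For any $M$, solve $Z_j-Z_i=\eta_{ij}M$ on the cube so that $\inner{Z,F}$ vanishes at one vertex and its three neighbours. On each face $\inner{Z,F}$ satisfies the same linear relation as $F$, so it vanishes everywhere. Thus the hexagon $000,100,110,111,011,001$, which has three labels, has $V=\R^{4,1}$. As $P^M(b)$ is timelike for timelike $M$ and large $b$, Proposition~\ref{prop_transform} extends the hexagon to nets with $W=\R^{4,1}$.
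\end{rem}

\noindent The results so far give the following version, for arbitrary labels, of the constructions in \cite{HS}.

\medskip\noindent\textbf{Construction 1.} Every regular net arises in this way, with $U=W\cap S^\perp$:
\begin{itemize}
\item choose a sphere $S$, a point $F_0$ on it, a subspace $U\subset S^\perp$ and a linear map $Z_0:U\to\{S,F_0\}^\perp$;
\item choose a null vector $F_{m+1}\in S^\perp$ with $\inner{F_m,F_{m+1}}=-a_m$ that is orthogonal to $P^M_m(a_m)$ for all $M\in U$, put $Z_{m+1}=Z_m+\eta_{m,m+1}$, and proceed likewise for decreasing $m$;
\item add the other lines by \eqref{equ_transform} and Proposition~\ref{prop_propagate}.
\end{itemize}

\subsection{Lifted-folding for arbitrary labels}
Let $(F,G)$ be a stripe with axis $M$, where $F\subset S^\perp$, and let $X\in\operatorname{span}\{M,S\}$ be non-null. Since $\eta M\perp M,S$, the product $\inner{x_mG_m,X}$ is constant. Hence $R_X$ adds a constant vector $CM+C'S$ to $x_mG_m$, and
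\begin{equation}\label{equ_fold}
(F,R_XG)\text{ is a stripe with axis $M$ and label }b-C.
\end{equation}

\begin{defi}[cf.\ \cite{HS}]
A \emph{holomorphic map of $(M)$-type} is a sequence of labelled curves $G_{\cdot,n}$ in one sphere $S$ such that the curves $n$ and $n+1$ form a stripe whose axis $M_n\in S^\perp$ is orthogonal to none of their vertices. Given non-null $X_n\in\operatorname{span}\{M_n,S\}$, put $T_0=\mathrm{id}$ and $T_{n+1}=T_nR_{X_n}$. The net $T_nG_{m,n}$ is a \emph{lifted-folding} of $G$.
\end{defi}
\noindent A holomorphic map may have degenerate faces, as happens when a straight prism is flattened. By \eqref{equ_fold} and the proof of Proposition~\ref{prop_transform}, a lifted-folding whose neighbouring spheres $T_nS$ are distinct has non-degenerate faces and satisfies (A) and (B).

\begin{thm}\label{thm_flatten}
Every regular net is a lifted-folding of a holomorphic map of $(M)$-type in $S_0$ with the same labels $a_m$. The axes lie in $W\cap S_0^\perp$, and every vector of this space is admissible for all lines of the holomorphic map.
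\end{thm}
\begin{proof}
Choose the signs of the $S_n$ so that $Y_n=S_{n+1}-S_n$ is non-null. Put $T_0=\mathrm{id}$ and $T_{n+1}=R_{Y_n}T_n$. Then $T_nS_0=S_n$ and $T_nW=W$. By \eqref{equ_fold}, consecutive curves $G_{\cdot,n}=T_n^{-1}F_{\cdot,n}$ form stripes. If $G_{m,n+1}$ were orthogonal to the axis, then $R_{Y_n}F_{m,n+1}$, and hence $F_{m,n+1}$, would be orthogonal to both $S_n$ and $S_{n+1}$. This contradicts \eqref{equ_transform}. The vectors $X_n=T_n^{-1}Y_n$ fold $G$ back to $F$.
\end{proof}

\noindent If the spheres lie in a pencil, the net is generated by two of its lines.

\begin{prop}\label{prop_pencil}
In a regular net with $\dim W=2$, the line $n+1$ equals the line $n-1$ or its image under a reflection $R_X$ with $X\in W$. Conversely, this rule extends any regular net with two lines to a regular net, as long as neighbouring spheres are distinct.
\end{prop}
\begin{proof}
Let $M$ span $W\cap S_n^\perp$. By \eqref{equ_transform}, the lines $n\pm1$ have null lifts $H^\pm_m=P^M_m(b^\pm)+C^\pm S_n$. Thus $X=H^+_m-H^-_m\in W$ is constant and $2\inner{H^-_m,X}+|X|^2=0$. If $X$ is non-null, then $H^+=R_XH^-$. Otherwise $X$ is parallel to every $H^-_m$, so $X=0$. The converse follows from \eqref{equ_fold} and Proposition~\ref{prop_transform}.
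\end{proof}

\section{Holomorphic maps of $(M)$-type in terms of elliptic functions}\label{sect_explicit}
\noindent We first show that the maps \eqref{equ_main} can be folded, and then that they account for the nets with $\dim W=3$.

\subsection{Elliptic holomorphic maps}\label{subsect_model}
Let $\Lambda=\bar\Lambda$ be a discrete subgroup of $\C$ of rank $2$, $1$ or $0$, with Weierstrass functions $\sigma,\zeta,\wp$. Congruences are taken modulo $\Lambda$. We use a group $(\G,*)$ and functions $d,h,L$ of one of three types:
\begin{center}\renewcommand{\arraystretch}{1.9}
\begin{tabular}{c|c|c|c|c}
type&$(\G,*)$&$d(u)$&$h(u)$&$L(u)$\\\hline
I&$(\C^\times,\cdot)$&$\dfrac{\sigma(\omega-u)}{\sigma(\omega)}e^{\zeta(\omega)u}$&$\dfrac{d(-u)}{d(u)}$&$\dfrac1{\wp(u)-\wp(\omega)}$\\
II&$(\C,+)$&$\sigma(u)$&$\zeta(u)$&$-\wp(u)$\\
III&$(\C,+)$&$e^{\rho^2u^2/6}$&$\int_0^uL$&$\rho^{-2}\sin^2\rho u$
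\end{tabular}
\end{center}
Type I requires $\bar\omega\equiv\pm\omega$ and $2\omega\not\equiv0$. Type III requires $\Lambda=\frac\pi\rho\Z$ with $\rho^2\in\R$, and includes the limit $\rho=0$, $\Lambda=\{0\}$. Put $\iota(w)=1/\bar w$ in type I with $\bar\omega\equiv-\omega$, and $\iota(w)=\bar w$ otherwise.

By Fact~\ref{fact_id}, there is a homomorphism $\mu:\Lambda\to\G$ with
\begin{equation}\label{equ_h}
h(-u)=h(u)^{-1},\qquad \iota h(u)=h(\bar u),\qquad h(u+\Omega)=\mu(\Omega)*h(u),
\end{equation}
where inverses are taken in $\G$. The $\Lambda$-periodic functions $\Phi_s(u):=h(u)*h(s-u)$ and $L$ satisfy, with a constant $K\neq0$,
\begin{align}
\Phi_s(u)-\Phi_s(u')&=K\,\frac{\sigma(s)\,\sigma(u-u')\,\sigma(u+u'-s)}{d(u)\,d(s-u)\,d(u')\,d(s-u')},\label{equ_Phi}\\
L(u)-L(u')&=\frac{\sigma(u-u')\,\sigma(u+u')}{d(u)\,d(-u)\,d(u')\,d(-u')}.\label{equ_L}
\end{align}

Take $z\in\C$ and numbers $\delta,\alpha_m,\beta_n$ that are not poles of $L$. Put $\lambda(u)=L(u)-L(\delta)$, and $\delta_v=(-1)^{m+n}\delta$ for a vertex $v=(m,n)$. The \emph{step} $\gamma$ of the edge from $(m,n)$ to $(m+1,n)$ is $\alpha_m$, that of the edge to $(m,n+1)$ is $\beta_n$, and reversing an edge changes the sign of its step. Starting from $s_{0,0}=z$ and the neutral element $c_{0,0}\in\G$, define along each edge $(ij)$
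\begin{equation}\label{equ_rec}
s_j=s_i-\gamma-\delta_i,\qquad c_j=c_i*h(\gamma)*h(\delta_i).
\end{equation}
This is consistent around faces. We set
\[
\phi_v=c_v*\Phi_{s_v},\qquad g_v=\phi_v(\delta_v),\qquad \tau_v=s_v-\bar s_v .
\]
Written out, $g$ is the map \eqref{equ_main} with products taken in $\G$.

\begin{defi}\label{def_elliptic}
We call $g$ an \emph{elliptic holomorphic map} if
\[
\bar\delta\equiv\delta,\qquad\bar\alpha_m\equiv\alpha_m,\qquad\bar\beta_n\equiv-\beta_n,
\]
and if $\lambda(\alpha_m)\neq0$, $s_v\not\equiv0$ and $\tau_v\not\equiv0$ for all $m$ and $v$.
\end{defi}

\begin{lem}\label{lem_edge}
Let $(ij)$ be an edge with step $\gamma$ and $s_i,s_j\not\equiv0$. Then $g_j=\phi_i(\gamma)$ and $g_i=\phi_j(-\gamma)$. If $\ell=\lambda(\gamma)\neq0$, then $g_i\neq g_j$, and every M\"obius coordinate $w$ with $w(g_j)=0$ and $w(g_i)=\infty$ satisfies
\begin{equation}\label{equ_edge}
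w\circ\phi_j=\frac{\lambda}{\lambda-\ell}\;w\circ\phi_i .
\end{equation}
\end{lem}
\begin{proof}
The first claim follows from \eqref{equ_h} and \eqref{equ_rec}, and $g_i\neq g_j$ from \eqref{equ_Phi}. By continuity in $s_i$ we may assume that $g_i,g_j$ are finite and $w(g)=(g-g_j)/(g-g_i)$. Now \eqref{equ_Phi} gives
\begin{align*}
w(\phi_i(u))&=\frac{\sigma(u-\gamma)\,\sigma(u+\gamma-s_i)}{\sigma(u-\delta_i)\,\sigma(u+\delta_i-s_i)}\cdot\frac{d(\delta_i)\,d(s_i-\delta_i)}{d(\gamma)\,d(s_i-\gamma)},\\
w(\phi_j(u))&=\frac{\sigma(u+\delta_i)\,\sigma(u+\gamma-s_i)}{\sigma(u+\gamma)\,\sigma(u+\delta_i-s_i)}\cdot\frac{d(-\gamma)\,d(s_i-\delta_i)}{d(-\delta_i)\,d(s_i-\gamma)}.
\end{align*}
By \eqref{equ_L}, the second expression is $(L(u)-L(\delta))/(L(u)-L(\gamma))$ times the first.
\end{proof}

\begin{prop}\label{prop_model}
An elliptic holomorphic map is of $(M)$-type, with labels $a_m=\lambda(\alpha_m)$ and $b_n=\lambda(\beta_n)$. The axis of the $n$-th stripe is the possibly imaginary circle
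\begin{equation}\label{equ_axis}
w=t_n*\iota(w),\qquad t_n=c_v*\iota(c_v)^{-1}*\Phi_{\tau_v}(\beta_n),
\end{equation}
where $v$ is any vertex of the line $n$. If $t_n\notin\G$, the axis is the point $t_n$.
\end{prop}
\noindent In type I the axes are thus straight lines through $0$ or circles centred at $0$. In types II and III they are parallel lines.
\begin{proof}
We fix $v=(m,n)$ and omit the indices $v$ and $n$.

\emph{The axis.} By \eqref{equ_h} we have $\iota t=t^{-1}$, so $w\mapsto t*\iota w$ is an inversion for $t\in\G$. Let $M$ be its vector. A step $\alpha_m$ multiplies $c*\iota(c)^{-1}$ by some $\mu(\Omega)$ and replaces $\tau$ by $\tau-\Omega$. Hence $t$ is independent of $m$. The step $\beta$ multiplies $c*\iota(c)^{-1}$ by $h(\beta)*h(\beta)*\mu(\Omega')$ and replaces $\tau$ by $\tau-2\beta-\Omega'$, with $\Omega'\in\Lambda$. So the line $n+1$ with the step $-\beta$ gives the same $t$, and $\tau\not\equiv2\beta$.

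The inversion maps $g_{m,n+1}=\phi(\beta)$ to $\phi(\tau-\beta)$. If $t\notin\G$, the latter point is $t$ itself. The two points are distinct by \eqref{equ_Phi}, because $\tau\not\equiv2\beta$ and $\tau-s=-\bar s\not\equiv0$. Thus no vertex of the line $n+1$ lies on the axis, and by symmetry no vertex of the line $n$ does.

\emph{The stripe equation.} Assume first that $b\neq0,a_m$ for all $m$, and that $t$ and the vertices of both lines lie in $\G$. Evaluating \eqref{equ_edge} at $u=\beta$ shows that the faces have distinct vertices and cross-ratios $a_m/b$. Let $(F,G)$ be the Moutard lift.

Let $u$ vary subject to $\bar u\equiv u$, and write $\doteq$ for equality up to a non-zero factor independent of $u$. We have $\iota\phi(u)=\iota c*\Phi_{\bar s}(u)$ and $\iota\phi(\beta)=\iota c*\Phi_{\bar s}(-\beta)$. From \eqref{equ_Phi} we obtain
\begin{align*}
\phi(u)-\phi(\beta)&\doteq\frac{\sigma(u-\beta)\,\sigma(u+\beta-s)}{d(u)\,d(s-u)},\\
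\iota\phi(u)-\iota\phi(\beta)&\doteq\frac{\sigma(u+\beta)\,\sigma(u-\beta-\bar s)}{d(u)\,d(\bar s-u)},\\
\phi(u)-t*\iota\phi(u)&\doteq\frac{d(-u)}{d(u)}\cdot\frac{\sigma(u+\beta-s)\,\sigma(u-\beta-\bar s)}{d(s-u)\,d(\bar s-u)}.
\end{align*}
For the last line, put $s'=s-u-\beta$ and $c'=c*h(u)*h(\beta)$. The two terms are then $c'*\Phi_{s'}(-\beta)$ and $c'*\Phi_{s'}(\tau-\beta)$. In the additive types $d(-u)/d(u)$ is constant.

For both choices of $\iota$, a lift $\hat w$ of the point $w=\phi(u)$ therefore satisfies
\[
\frac{\inner{\hat w,G_m}}{\inner{\hat w,M}}\doteq\frac{(w-\phi(\beta))(\iota w-\iota\phi(\beta))}{w-t*\iota w}\doteq\frac{\sigma(u-\beta)\,\sigma(u+\beta)}{d(u)\,d(-u)}\doteq\lambda(u)-b.
\]
Comparing $u=\delta_v$ with $u=\alpha_m$ yields $\inner{F_{m+1},G_m}=(a_m-b)x_{m+1}/x_m$. Pairing the Moutard equation with $G_m$ gives $b-a_m=\nu_m\inner{F_{m+1},G_m}$. Hence $\nu_m=-x_m/x_{m+1}$, which is \eqref{equ_stripe}.

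The extra assumptions hold after an arbitrarily small change of $z$ and $\beta$. The lift $x_mG_m$ has constant product with $M$, and its edges are $\eta M$. It converges as the change is undone, because no vertex lies on the axis and neighbours on a line stay distinct. So \eqref{equ_stripe} holds in general.
\end{proof}

\subsection{The spectral polynomial}
Let $f$ be a regular net with $\dim W=3$, and let $g$ be its holomorphic map from Theorem~\ref{thm_flatten}. From now on $b_n$ denotes the labels of $g$. Choose a basis $M,Q$ of $U=W\cap S_0^\perp$. At each vertex $v$, the conserved quantities of the line of $g$ through $v$ define
\[
\xi_v(\lambda)=P^M_v(\lambda)\wedge P^Q_v(\lambda).
\]
By Fact~\ref{fact_sl2} this is a quadratic polynomial with coefficients in $\mathfrak{sl}_2(\C)$, and its eigenlines are points of $S_0=\C P^1$. A change of basis multiplies all $\xi_v$ by one real constant.

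\begin{lem}\label{lem_killing}
Let $(ij)$ be an edge of $g$ with label $\ell$. If $\ell=0$, then $\xi_i=\xi_j$. Otherwise, in a coordinate with $g_j=0$ and $g_i=\infty$,
\begin{equation}\label{equ_xi}
\xi_i=\begin{pmatrix}p&q\\r&-p\end{pmatrix},\qquad
\xi_j=\begin{pmatrix}p&\frac{\lambda}{\lambda-\ell}\,q\\\frac{\lambda-\ell}{\lambda}\,r&-p\end{pmatrix}.
\end{equation}
Hence $\Delta=\det\xi_v$ is independent of $v$. It takes negative values, and
\begin{equation}\label{equ_signs}
\Delta(0)\geq0,\qquad\Delta(a_m)\geq0,\qquad\Delta(b_n)\leq0.
\end{equation}
\end{lem}
\begin{proof}
If $\ell=0$, the two lines coincide as labelled curves, and so do their conserved quantities. Let $\ell\neq0$. For large $\lambda$ the map $\Gamma_{ij}(\lambda)$ acts on the sphere as multiplication by $\lambda/(\lambda-\ell)$. It therefore suffices to show that it maps $\xi_i$ to $\xi_j$. Along a line this is Lemma~\ref{lem_cq}(ii).

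Across a stripe $(F,G)$ with label $b$, let $M$ be the axis and put $y_m=\inner{G_m,M}$. The product $xy=x_my_m$ is a non-zero constant, so Proposition~\ref{prop_propagate} applies with $T=M/(xy)$. It gives $\hat P^M=yF+(b-\lambda)M$. Since $\inner{P^Q,G}=\chi/x+(b-\lambda)\inner{Q,G}$, formula \eqref{equ_gamma} yields $\Gamma P^M=\hat P^M$ and
\[
\Gamma P^Q=P^Q+(F\wedge G)Q+\frac{\chi}{(b-\lambda)x}F=\hat P^Q+\frac{\chi}{(b-\lambda)xy}\hat P^M .
\]
This proves \eqref{equ_xi}. As $P^M(b)$ is null, $\Delta(b)=-\chi^2$ in this basis. The other signs come from Lemma~\ref{lem_gram}.
\end{proof}

\noindent Since $\xi_j$ is a polynomial, \eqref{equ_xi} forces $r(0)=0$ and $q(\ell)=0$. Thus
\begin{equation}\label{equ_eigen}
g_i\text{ is an eigenline of }\xi_i(0),\qquad g_j\text{ is an eigenline of }\xi_i(\ell).
\end{equation}
Suppose that $\lambda_0\in\{0,\ell\}$ is a multiple root of $\Delta=-p^2-qr$. Then $p(\lambda_0)=0$, and $qr$ vanishes at $\lambda_0$ to second order. By \eqref{equ_xi},
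\begin{equation}\label{equ_zero}
\xi_i(\lambda_0)=0\quad\text{or}\quad\xi_j(\lambda_0)=0 .
\end{equation}

\begin{defi}
The net $f$ is \emph{resonant} if $0$ or one of the labels $a_m$ is a multiple root of $\Delta$.
\end{defi}

\begin{lem}\label{lem_resonant}
(i) If $f$ is not resonant, then no $\xi_v$ has a zero in $\C$, and no $b_n$ is a multiple root of $\Delta$.

(ii) If $f$ is resonant and $a_m$ is constant, then on each line the even or the odd vertices are concircular.
\end{lem}
\begin{proof}
(i) A zero $\lambda_0$ of $\xi_v$ is a multiple root of $\Delta$. It is real, because $\Delta$ has a real root and degree at most four. So $P^M_v(\lambda_0)=0$ for some $M\neq0$ in $U$. Since $\lambda_0\neq0,a_m$, Lemma~\ref{lem_cq}(ii) gives $Z_m=\lambda_0M$ along the whole line. Then $M\perp F_m$ for all $m$, against regularity. The claim on $b_n$ follows from \eqref{equ_zero}.

(ii) The proof of Theorem~\ref{thm_span} shows that $\Delta(a)>0$. So $0$ is a multiple root, and by \eqref{equ_zero} each line has a vertex with $Z_m=0$ for some $M\neq0$. Lemma~\ref{lem_cq}(i) gives in turn $x_{m+1}=0$, $Z_{m+1}=-x_mF_{m+1}$, $x_{m+2}=x_m$ and $Z_{m+2}=0$. The same holds for decreasing $m$. Hence $M$ is orthogonal to every second vertex.
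\end{proof}

\subsection{The classification}
\begin{thm}\label{thm_main}
Let $f$ be a regular, non-resonant net with properties (A) and (B) and $\dim W=3$. Up to a M\"obius transformation, $f$ is a lifted-folding of an elliptic holomorphic map \eqref{equ_main}. The type is I, II or III according as $\deg\Delta$ is $4$, $3$ or at most $2$, and $a_m=\kappa\,(L(\alpha_m)-L(\delta))$ with a real constant $\kappa$.

Conversely, every elliptic holomorphic map admits lifted-foldings about the axes \eqref{equ_axis}. All those with distinct neighbouring spheres have properties (A) and (B).
\end{thm}
\begin{proof}
The converse is Proposition~\ref{prop_model}. For the direct statement we show that the holomorphic map $g$ of $f$ is elliptic.

\emph{The curve.} Regard $\Delta$ as a binary quartic on $\R P^1$. It takes negative values, $\Delta(0)\geq0$, and $0$ is not a multiple root. So it changes sign at least twice and has a simple real root. We take the root $\infty$ if $\deg\Delta=3$. By Fact~\ref{fact_cubic}, the smooth part of the curve $\Sigma:y^2=\Delta(\lambda)$ is $\C/\Lambda$, and $\lambda$ is a real M\"obius function of $\wp(u)$. In the three cases, $\lambda=\infty$ corresponds to a value $\wp(\omega)$ with $2\omega\not\equiv0$, to $\wp=\infty$, or to the singular point $\wp=-\rho^2/3$. As $\Sigma$ is smooth over $\lambda=0$, we obtain $\lambda=\kappa(L(u)-L(\delta))$ with $L$ of the stated type. The factor $\kappa$ cancels in \eqref{equ_edge}.

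\emph{The eigenlines.} By Lemma~\ref{lem_resonant}, and since its leading coefficient is non-zero, $\xi_v$ vanishes nowhere on $\C P^1$. Hence $\xi_v-\mathrm{i}y$ has rank one everywhere, and its kernel defines a morphism $\psi_v:\Sigma\to\C P^1$. It is not constant, because $\Delta$ is not a square. For a given line to be an eigenline of $\xi_v(\lambda)$ is a quadratic condition on $\lambda$, so $\deg\psi_v\leq2$. Degree one would make $\Sigma$ isomorphic to $\C P^1$. So the degree is two.

By Fact~\ref{fact_cubic}, $\psi_{0,0}$ is a M\"obius function of $\wp(u-z/2)$ for some $z$. Here $z\not\equiv0$, since $\psi_{0,0}(u)\neq\psi_{0,0}(-u)$ wherever $y\neq0$. By \eqref{equ_Phi}, $\Phi_z$ is also such a function. After a M\"obius transformation we thus have $\psi_{0,0}=\Phi_z$. By \eqref{equ_eigen} we can choose the sign of $\delta$ so that $g_{0,0}=\psi_{0,0}(\delta)$.

\emph{The steps.} The curve $\Sigma$ is smooth over all labels. By \eqref{equ_eigen} there are $\alpha_m$ over $a_m$ and $\beta_n$ over $b_n$ with
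\[
g_{m+1,0}=\psi_{m,0}(\alpha_m),\qquad g_{m,n+1}=\psi_{m,n}(\beta_n).
\]
We claim that $\beta_n$ does not depend on $m$. If $\Delta(b_n)=0$, there is only one point over $b_n$. Otherwise $b_n\neq0,a_m$ by \eqref{equ_signs}. Then $\Gamma(b_n)$ transports both $\xi(b_n)$ and the lift $P^{M_n}(b_n)$ of the line $n+1$ along the line $n$, so the eigenvalue is constant. The congruences of Definition~\ref{def_elliptic} follow from \eqref{equ_signs} and Fact~\ref{fact_cubic}.

\emph{Induction.} Define $\phi_v$ from these data by \eqref{equ_rec}. We prove that $\psi_v=\phi_v$, $s_v\not\equiv0$ and $g_v=\phi_v(\delta_v)$, first along the line $0$ and then along each column. Suppose that this holds at $i$, and that $g_j=\psi_i(\gamma)$ with $\gamma$ over the label $\ell$ of $(ij)$.

If $\ell\neq0$, then $g_j\neq g_i$, so $s_j\not\equiv0$ by \eqref{equ_Phi}. Lemma~\ref{lem_edge} gives $g_j=\phi_j(\delta_j)$. By \eqref{equ_xi} the maps $\psi_i,\psi_j$ satisfy \eqref{equ_edge} as well, so $\psi_j=\phi_j$.

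If $\ell=0$, then $\Delta(0)=0$ by \eqref{equ_signs}, so $\gamma\equiv\delta\equiv-\delta$. Now \eqref{equ_h} gives $\phi_j=\phi_i$, while $\psi_j=\psi_i$ and $g_j=g_i$.

For decreasing $m$ and $n$ we read off the steps $-\alpha_m$ and $-\beta_n$ on the reversed edges and argue in the same way. A reversed stripe is again a stripe, as $\hat P^M(b)=yF$.

Finally, suppose that $\tau_v\in\Lambda$ at some vertex. The same then holds along its line, and $g_v=t*\iota(g_v)$ with $t=c_v*\iota(c_v)^{-1}*\mu(\tau_v)$. As in Proposition~\ref{prop_model}, $t$ is independent of $m$. So the line lies on a circle, against regularity.
\end{proof}

\noindent For constant labels it is shown in \cite{HS} that the lines need not have constant arc-length in a space form. This property means that $\inner{F_m,F_{m+1}}/(x_mx_{m+1})$ is finite and constant for some vector $M$. The parameter $\delta$ decides when it holds.

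\begin{cor}\label{cor_arclength}
Let $a_m$ be constant in Theorem~\ref{thm_main}. A line has constant arc-length in some space form if and only if $2\delta\equiv0$.
\end{cor}
\begin{proof}
The condition $2\delta\equiv0$ means $\Delta(0)=0$. If $x_mx_{m+1}$ is a non-zero constant, then $Z_m=-x_{m\pm1}F_m$ defines a conserved quantity. Taking $M\perp S$, we have $M\in U$ by Theorem~\ref{thm_span}, and so $\Delta(0)=0$. Conversely, if $\Delta(0)=0$, then $Z_m$ is null for some $M\neq0$ in $U$, and hence parallel to $F_m$. The difference equation forces $Z_m=-x_{m\pm1}F_m$, and $Z_m\neq0$ by Lemma~\ref{lem_resonant}.
\end{proof}

\section{Special solutions: cylinders, tori and Bonnet pairs}\label{sect_special}
\noindent In this section $I=\Z$. We first close the spherical lines and then the second coordinate direction.

\subsection{Closed parameter lines}
\begin{prop}\label{prop_closed}
The lines of the net in Theorem~\ref{thm_main} have period $N$ if and only if $\alpha_{m+N}\equiv\alpha_m$ for all $m$ and
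\begin{itemize}
\item for even $N$: $\ \Omega=\alpha_0+\dots+\alpha_{N-1}\in\Lambda$ and $h(\alpha_0)*\dots*h(\alpha_{N-1})=\mu(\Omega)$;
\item for odd $N$: $\ 2\delta\equiv0$, $\ \Omega=\delta+\alpha_0+\dots+\alpha_{N-1}\in\Lambda$ and $h(\delta)*h(\alpha_0)*\dots*h(\alpha_{N-1})=\mu(\Omega)$.
\end{itemize}
In particular, lines with constant labels and odd period have constant arc-length in a space form.
\end{prop}
\begin{proof}
By \eqref{equ_h} and \eqref{equ_rec}, the conditions make $\phi_v$ and the class of $\delta_v$ periodic, and hence $g$. Conversely, if $f$ is periodic, then so are the labels $a_m$ and, by Lemma~\ref{lem_cq}(iii), the conserved quantities. Thus $\phi_v$ is periodic. By \eqref{equ_Phi}, $\phi_v$ determines the class of $s_v$, and it separates $u$ from $-u$ unless $2u\equiv0$. So $s_v,\delta_v,\alpha_m$ are periodic modulo $\Lambda$, and $\phi_{N,0}=\phi_{0,0}$ gives the condition on $\mu(\Omega)$. The last claim is Corollary~\ref{cor_arclength}.
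\end{proof}

\subsection{Tori with cross-ratio $-1$}
As in the smooth case \cite{BHS2}, we close planar lines by using rhombic lattices. Let $S$ be the plane $\C\subset\R^3$, and let $U\subset S^\perp$ be spanned by the straight lines through $0$.

\begin{lem}\label{lem_polygon}
For every $N\geq5$ there is an $N$-periodic curve in $\C$ with a constant label $a$, not concircular and with any three consecutive vertices distinct, such that all of $U$ is admissible and some $M_*\in U$ satisfies
\[
|P^{M_*}(-a)|^2=-1,\qquad\inner{P^{M_*}(-a),M_*}=0.
\]
\end{lem}
\begin{proof}
Put $\alpha=\pi/N$. For $-1<q\leq0$ let $\Lambda$ be the zero set of
\[
\vartheta(u)=\sin u\prod_{j\geq1}(1-2q^j\cos2u+q^{2j}).
\]
Then $\sigma(u)=Ce^{cu^2}\vartheta(u)$, and $\Lambda$ is a rhombic lattice for $q<0$. With $q=-e^{-t}$,
\[
\frac{\vartheta'}{\vartheta}\Big(\frac\pi2+\alpha\Big)=-\tan\alpha+2\sin2\alpha\sum_{j\text{ odd}}\Big(\frac1{\cosh jt-\cos2\alpha}-\frac1{\cosh(j+1)t+\cos2\alpha}\Big).
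\]
As $N\geq5$, we have $\cos2\alpha>0$. So all terms of the sum are positive and have the same positive limit as $t\to0$. Hence $\vartheta'(\frac\pi2+\alpha)$ is positive for some $q=q_1$, whereas it is negative for $q=0$.

The function $E(\omega)=\vartheta(\omega+\alpha)-\vartheta(\omega-\alpha)$ vanishes at $\frac\pi2$, with derivative $2\vartheta'(\frac\pi2+\alpha)$. Also $\wp$ decreases on $(0,\frac\pi2]$. Fix $\omega\in(\alpha,\frac\pi2)$ so close to $\frac\pi2$ that $E(\omega)$ has opposite signs for $q=0$ and $q=q_1$, and that
\begin{equation}\label{equ_ineq}
2\wp(\omega)-\wp(\alpha)<\wp(\tfrac\pi2)\qquad\text{for all }q\in[q_1,0].
\end{equation}
Then choose $q\in(q_1,0)$ with $E(\omega)=0$.

Take type I with $\delta=0$ and $\alpha_m=\alpha$, so that $\lambda=L$ and $a=L(\alpha)$. Up to a constant factor,
\[
g_m:=h(\alpha)^mh(z-m\alpha)\quad\text{equals}\quad\frac{\vartheta(\omega+z-m\alpha)}{\vartheta(\omega-z+m\alpha)},
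\]
which has period $N$. If $z\notin\alpha\Z+\Lambda$, then \eqref{equ_Phi} and Lemma~\ref{lem_edge} show that any three consecutive vertices are distinct and that
\[
\frac{(g_1-g_0)(g_3-g_2)}{(g_2-g_0)(g_3-g_1)}=\text{const}\cdot\frac{\sigma(z)\,\sigma(z-3\alpha)}{\sigma(z-\alpha)\,\sigma(z-2\alpha)}.
\]
This cross-ratio is not constant in $z$. So the curve is not concircular for an open dense set of $z$.

On the imaginary axis of a rhombic lattice, $\wp$ takes every value below $\wp(\frac\pi2)$. By \eqref{equ_ineq} there is an imaginary $\beta_0$ with $\wp(\beta_0)=2\wp(\omega)-\wp(\alpha)$ and $2\beta_0\not\equiv0$. Thus $L(\beta_0)=-a$ and $L'(\beta_0)\neq0$. Take $z$ as above with $\tau=z-\bar z\neq0$ small. The implicit function theorem gives an imaginary $\beta$ near $\beta_0$ with
\[
L(\beta)+L(\beta-\tau)=-2a,\qquad L(\beta)\neq L(\beta-\tau).
\]
After a small change of $\operatorname{Re}z$, both steps $\beta$ and $\tau-\beta$ satisfy Definition~\ref{def_elliptic}.

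By Proposition~\ref{prop_model}, each generic imaginary step gives an admissible axis in $U$. These axes span $U$, since $\Phi_\tau$ is not constant. The steps $\beta$ and $\tau-\beta$ have the same axis $M_*$, so
\[
|P^{M_*}(\lambda)|^2=|M_*|^2\,(\lambda-L(\beta))(\lambda-L(\beta-\tau)).
\]
This polynomial has a negative minimum at $\lambda=-a$. It remains to rescale $M_*$.
\end{proof}

\begin{thm}\label{thm_tori}
Let $N\geq5$. For every sufficiently large $k$ there is a regular net $f:\Z_N\times\Z_{4k}\to\R^3$ whose faces all have cross-ratio $-1$ and whose lines lie in planes through $0$ that do not belong to one pencil.

For $N\leq4$ there is no regular net with constant cross-ratio whose lines are $N$-periodic and lie in planes that do not belong to one pencil.
\end{thm}
\begin{proof}
Let $f_0$ be the curve of Lemma~\ref{lem_polygon} and put $b=-a$. Consider the quadratic forms $A(M)=|P^M(b)|^2$ and $B(M)=\inner{P^M(b),M}$ on $U$, and complete $M_*$ to a basis $M_*,Q$. For small $r>0$ the affine line $rQ+\R M_*$ contains two vectors $M_\pm$ with $A(M_\pm)=-1$, and these tend to $\pm M_*$ as $r\to0$.

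By Proposition~\ref{prop_transform}, the lifts $H^\pm=P^{M_\pm}(b)+S$ define Darboux transforms $f_{\pm1}$ of $f_0$ with cross-ratio $-1$. They are $N$-periodic by Lemma~\ref{lem_cq}(iii), and they lie in the planes through $0$ with normals
\[
S_\pm=M_\pm-B(M_\pm)S.
\]
All vertices are finite, because $x_m\neq0$ and $\inner{H^\pm,S}=1$. The vectors $S_-,S,S_+$ are independent for $r>0$, and $S_\pm\to\pm M_*$ as $r\to0$. The angle between the two planes is therefore positive and tends to zero. For each large $k$ it equals $\pi/k$ for some $r$.

We now use the reflection principle of \cite{HS}. With $R_\pm=R_{S_\pm}$, put $f_2=R_+f_0$ and $f_{n+4}=R_+R_-f_n$. Every stripe is congruent to one of the two given ones. The rotation $R_+R_-$ has order $k$, so $f_{n+4k}=f_n$.

For the second statement, lines with $N\leq3$ are concircular. Let $N=4$. As the $S_n$ are planes not in one pencil, $U=W\cap S_0^\perp$ is a positive semidefinite plane. The conserved quantities are periodic, so $\Pi=\sum_{m=0}^3F_m\wedge F_{m+1}$ annihilates $U$. With $F_4=CF_0$,
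\[
\Pi=(F_0-F_2)\wedge F_1+(F_2-CF_0)\wedge F_3 .
\]
Since $F_0,\dots,F_3$ is a basis of $S_0^\perp$, the map $\Pi$ is invertible there unless $C=1$. Hence $C=1$ and $U=\{S_0,F_0-F_2,F_1-F_3\}^\perp$. The labels being constant, this plane contains $F_0+F_2$. This vector is timelike, as $\inner{F_0,F_1}=\inner{F_2,F_1}$ puts $F_0$ and $F_2$ in the same half of the light cone. That is a contradiction.
\end{proof}

\subsection{Compact discrete Bonnet pairs}
Let $f$ be a net in $\R^3=\operatorname{Im}\mathbb{H}$ with cross-ratio $-1$, and normalize the labels to $\ell_{ij}=\pm1$. Its dual net has the edges $f^*_j-f^*_i=\ell_{ij}(f_j-f_i)/|f_j-f_i|^2$. For $\varepsilon>0$, its \emph{discrete Bonnet pair} $f^\pm$ is defined on $\Z^2$ by
\[
f^\pm_j-f^\pm_i=\operatorname{Im}\big((\pm\varepsilon-f_i)(f^*_j-f^*_i)(\pm\varepsilon+f_j)\big);
\]
see \cite{HSW} and \cite[Section 11]{BHS1}. This discretizes the representation of Kamberov, Pedit and Pinkall \cite{KPP}. In the smooth case, \cite{BHS1} reduces the period problem to a rational angle and one real condition. We follow that scheme. The equation $B(M_*)=0$ was imposed to satisfy the real condition.

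\begin{thm}\label{thm_bonnet}
For the tori constructed in Theorem~\ref{thm_tori} and every $\varepsilon>0$, both nets $f^\pm$ close on $\Z_N\times\Z_{4k}$. Except for at most one value of $\varepsilon$, no isometry of $\R^3$ maps $f^+_v$ to $f^-_v$ for all $v$.
\end{thm}
\begin{proof}
Expanding the quaternionic product gives
\begin{equation}\label{equ_bonnet}
f^\pm_j-f^\pm_i=\frac{\ell_{ij}}{|f_j-f_i|^2}\Big(\varepsilon^2(f_j-f_i)\mp2\varepsilon\,f_i\times f_j+|f_j|^2f_i-|f_i|^2f_j\Big).
\end{equation}
Write $\R^{4,1}=\R^3\oplus\operatorname{span}\{e_0,e_\infty\}$ with null vectors satisfying $\inner{e_0,e_\infty}=-1$. For our tori $W=\R^3$. With $\hat f=f+e_0+\frac12|f|^2e_\infty$ we have $\eta_{ij}=2\ell_{ij}\,\hat f_i\wedge\hat f_j/|f_j-f_i|^2$. So \eqref{equ_bonnet} is a fixed linear function of $\eta_{ij}$ that does not involve the $e_0\wedge e_\infty$ component. It suffices to show that both periods of $\eta$ annihilate $W$.

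The period along $f_0$ annihilates $S$. It annihilates $U$ because the conserved quantities are periodic.

For the other period fix $m$, let $G^-,F,G^+$ be the Moutard lifts of the three vertices $f_{m,-1},f_{m,0},f_{m,1}$, and put $\Pi_0=G^-\wedge F+F\wedge G^+$. Let $D$ be the dihedral group generated by $R_\pm$. Its reflections reverse the direction of $n$, so the period is
\[
\Pi=\sum_{R\in D}\det R\cdot R\,\Pi_0 .
\]
Let $E=\operatorname{span}\{S_+,S_-\}$. For $k\geq2$ this sum kills $E\wedge E^\perp$ and $\bigwedge^2E^\perp$. Thus $\Pi=0$ if $\inner{\Pi_0S_+,S_-}=0$. Using $G^\pm\perp S_\pm$ and $H^\pm=\inner{F,S_\pm}G^\pm$, we find
\begin{align*}
\inner{\Pi_0S_+,S_-}&=-\inner{H^-,S_+}-\inner{H^+,S_-}\\
&=B(M_+)+B(M_-)-\inner{P^{M_-}(b),M_+}-\inner{P^{M_+}(b),M_-}=B(M_+-M_-).
\end{align*}
This vanishes, because $M_+-M_-$ is a multiple of $M_*$.

An isometry as in the statement would preserve the scalar product of any two edges. By \eqref{equ_bonnet}, these products for $f^+$ and $f^-$ differ by $C_3\varepsilon^3+C_1\varepsilon$. The pair $(f_j-f_i,f_i\times f_j)$ gives the Pl\"ucker coordinates of an edge of $f$, so $C_3\neq0$ exactly if the two edges of $f$ lie on skew lines. Such edges exist. Otherwise all edge lines would be coplanar or pass through one projective point, but $f$ is not planar and the four edge lines of a face are not concurrent. For this pair, $C_3\varepsilon^2+C_1$ has at most one positive root.
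\end{proof}

\begin{rem}
The reflection symmetry of $f$ makes $f^+$ a mirror image of $f^-$ after the relabelling $n\mapsto2-n$. We do not claim that these tori are embedded.
\end{rem}

\appendix
\section{Weierstrass functions and the M\"obius group}
\noindent For Weierstrass functions we refer to \cite[Chapter XX]{WW}. If $\Lambda=\frac\pi\rho\Z$, then $\sigma(u)=\rho^{-1}e^{\rho^2u^2/6}\sin\rho u$, and if $\Lambda=\{0\}$, then $\sigma(u)=u$. In all cases $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. With $[u,v]:=\sigma(u+v)\sigma(u-v)$ one has
\begin{equation}\label{equ_wp}
\wp(v)-\wp(u)=\frac{[u,v]}{\sigma(u)^2\sigma(v)^2}.
\end{equation}

\begin{fact}\label{fact_id}
The identities \eqref{equ_h}, \eqref{equ_Phi} and \eqref{equ_L} hold, with $K=-\wp'(\omega)$ in type I and $K=1$ otherwise.
\end{fact}
\begin{proof}
Parity and quasi-periodicity of $\sigma$ and $\zeta$ give \eqref{equ_h}. In type I, note that $h$ depends only on the class of $\omega$, and that $\omega\mapsto-\omega$ inverts it.

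Identity \eqref{equ_L} is \eqref{equ_wp}; in type I use $d(u)d(-u)=\sigma(u)^2(\wp(u)-\wp(\omega))$.

In type I, \eqref{equ_Phi} is the three-term identity $[A,X][B,Y]-[A,Y][B,X]=[A,B][X,Y]$ with $A=\omega+\frac s2$, $B=\omega-\frac s2$, $X=u-\frac s2$, $Y=u'-\frac s2$. In type II it is
\[
\zeta(A)+\zeta(B)+\zeta(C)-\zeta(A+B+C)=\frac{\sigma(A+B)\,\sigma(B+C)\,\sigma(A+C)}{\sigma(A)\,\sigma(B)\,\sigma(C)\,\sigma(A+B+C)}
\]
with $(A,B,C)=(u,s-u,-u')$. In type III both sides equal $\rho^{-3}\sin\rho s\,\sin\rho(u-u')\,\sin\rho(u+u'-s)$.
\end{proof}

\begin{fact}\label{fact_cubic}
Let $\Delta$ be a real binary quartic with a simple real root. A real M\"obius transformation sending this root to $\infty$ identifies $\Sigma:y^2=\Delta$, over $\R$, with a cubic $Y^2=4X^3-g_2X-g_3$. The functions $(\wp,\wp')$ identify its smooth part with $\C/\Lambda$, where $\Lambda=\bar\Lambda$ has rank $2$, $1$ or $0$ for a smooth, nodal or cuspidal cubic. A point $u$ over a real $\lambda$ satisfies $\bar u\equiv u$ if $\Delta(\lambda)\geq0$, and $\bar u\equiv-u$ if $\Delta(\lambda)\leq0$.

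Every morphism $\Sigma\to\C P^1$ of degree two is a M\"obius function of $\wp(u-z/2)$ for some $z$. Indeed, $\operatorname{Pic}^0\Sigma=\C/\Lambda$ in all three cases \cite[Section II.6]{Hartshorne}. So a line bundle of degree two belongs to a divisor $2\cdot(z/2)$, and its sections are spanned by $1$ and $\wp(u-z/2)$.
\end{fact}

\begin{fact}\label{fact_sl2}
Identify $\R^{3,1}$ with the Hermitian $2\times2$ matrices, with $|X|^2=-\det X$, and a null line with its image in $\C P^1$. Let $\tilde X$ denote the adjugate of $X$. Then $X\wedge Y\mapsto\frac12(X\tilde Y-Y\tilde X)$ is an $SL_2(\C)$-equivariant real isomorphism $\bigwedge^2\R^{3,1}\to\mathfrak{sl}_2(\C)$. The determinant of this matrix is $|X|^2|Y|^2-\inner{X,Y}^2$.
\end{fact}

\end{document}
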